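\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\U}{{\rm U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rdet}{\operatorname{rdet}}
\newcommand{\cdet}{\operatorname{cdet}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Rc}{\mathcal R}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
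\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{\Large\bf An elementary calculation of the eigenvalues\\
of Bethe vectors in the Gaudin model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Mukhin found closed formulas for the eigenvalues of the higher Gaudin
Hamiltonians on Bethe vectors in all classical types. We prove these formulas
without Wakimoto modules and without Yangian characters. An induction on the number
of Bethe roots, which uses only commutation with the quadratic Hamiltonians, reduces
the problem to a highest vector. There the eigenvalue is read off from a triangular
product in types $A$ and $B$, and types $C$ and $D$ follow from type $B$ by
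interpolation.
\end{abstract}

\section{Introduction}

Feigin, Frenkel and Reshetikhin \cite{ffr} proved that the Bethe vectors of the Gaudin
model are eigenvectors for all Hamiltonians arising from the center $\z(\wh\g)$ of the
affine vertex algebra at the critical level. They expressed the eigenvalues through
Harish-Chandra images, and the result was extended to non-homogeneous Hamiltonians in
\cite{fft}. For the classical Lie algebras, Molev and Mukhin
\cite[Theorems 3.3, 3.7 and 3.10]{mm:eb} turned this description into closed formulas.
The formula in type $A$ had been obtained earlier in \cite{mtv} by the nested Bethe ansatz.

The proof in \cite{mm:eb} combines two substantial results. One is the theorem of
\cite{ffr} and \cite{fft}, which rests on Wakimoto modules and their coinvariants.
The other is the calculation of the Harish-Chandra images in types $B$, $C$ and $D$
as limits of Yangian characters \cite{mm:yc}; see also \cite{m:so}, and \cite{mnr}
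for a recent extension which builds on it. Our aim is to prove the formulas of
\cite{mm:eb}, in the same generality, using neither result. They appear below as
Theorems~\ref{thm:a}, \ref{thm:b} and \ref{thm:cd}. What we do quote is the construction
of the operators from elements of $\z(\wh\g)$ \cite{cm,ct,m:ff}, together with the
commutativity of that algebra. These facts serve only to show that the operators commute
with the quadratic Hamiltonians.

In Section~\ref{sec:bv} we show that this commutation alone forces the Bethe vectors to be
eigenvectors, for any simple Lie algebra. The idea of placing modules at the Bethe roots
comes from \cite{ffr}. We place a $\g$-module at just one root, namely an extension of a Verma
module by the trivial module. The quadratic Hamiltonian at this point then takes a Bethe vector
with $m-1$ roots to a Bethe vector with $m$ roots.

In Section~\ref{sec:ev} we find the eigenvalues on a highest vector. Type $A$ is the
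familiar argument with Manin matrices \cite{cfr,cm}. In type $B$ we use harmonic
polynomials, as in \cite{m:ff,mm:yc}. The new point is Lemma~\ref{lem:trace}, which
replaces the trace over harmonic polynomials by a trace over monomials and so makes the
triangularity argument of type $A$ available. Types $C$ and $D$ follow by varying the sizes of
blocks, an instance of the duality $N\leftrightarrow -N$; see \cite{cv}, and \cite{mv} for
its use with Casimir elements. For the Pfaffian we use the exterior algebra in the manner of
\cite{iu}; another direct calculation is given in \cite{r}. The results of
\cite[Sec.~4]{mm:eb} on screening operators are a separate matter and are not
considered here.

\section{Quadratic Hamiltonians and Bethe vectors}\label{sec:bv}

Let $\g=\n_-\oplus\h\oplus\n_+$ be a simple Lie algebra or $\gl_N$, with simple roots
$\al_i$, coroots $\check\al_i$ and Chevalley generators $e_i,f_i$. Let $\{J_b\}$ and
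$\{J^b\}$ be bases of $\g$ dual with respect to a nondegenerate symmetric invariant form
$(\ ,\ )$, taken to be the trace form for $\gl_N$. Fix $\chi\in\h^*$ and extend it by zero on
$\n_\pm$. Given distinct complex numbers $z_1,\dots,z_\ell$, set
\[
X(u)=\sum_{a=1}^\ell\frac{X_a}{u-z_a}-\chi(X),\qquad
X^{[r]}=\frac{1}{r!}\,\di_u^{\,r}X(u),\qquad X\in\g,
\]
where $X_a$ denotes $X$ in the $a$-th factor of $\U(\g)^{\ot\ell}$. Then
\begin{equation}\label{cur}
\big[X^{[r]},Y^{[s]}\big]=-[X,Y]^{[r+s+1]}.
\end{equation}
The {\em quadratic Hamiltonians} $H_1,\dots,H_\ell$ are the residues of
$C(u)=\frac12\sum_bJ_b(u)J^b(u)$ at $z_1,\dots,z_\ell$.

A noncommutative polynomial $D$ in the symbols $X^{[r]}$ defines a function $D(u)$ with values
in $\U(\g)^{\ot\ell}$ for any number of points. We call $D$ a {\em Hamiltonian} if it has
weight zero with respect to $\h$ and $D(u)$ commutes with $H_1,\dots,H_\ell$ for all
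$\ell$ and all $z_1,\dots,z_\ell$.

Hamiltonians are supplied by the center $\z(\wh\g)$. Write $X[r]=Xt^r$. The center is a
commutative subalgebra of $\U(t^{-1}\g[t^{-1}])$ consisting of elements of weight zero. It is
stable under the derivation $T:X[r]\mapsto-rX[r-1]$ and contains
$S_2=\frac12\sum_bJ_b[-1]J^b[-1]$; see \cite[Ch.~3]{f}. By \eqref{cur}, the assignments
\[
\Psi:X[-r-1]\mapsto-X^{[r]}\qquad\text{and}\qquad\Phi:X[-r-1]\mapsto X^{[r]}
\]
define a homomorphism and an anti-homomorphism, respectively. Both take $T^{r}S_2$ to
$\di_u^{\,r}C(u)$. So for $S\in\z(\wh\g)$ the images $\Psi(S)$ and $\Phi(S)$ commute with all
derivatives of $C$ at the point $u$. By Taylor's formula they commute with all values of $C$,
and hence with its residues. Thus $\Psi(S)$ and $\Phi(S)$ are Hamiltonians. In particular,
so is $C$.

Consider a tensor product of highest weight modules with highest weights
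$\la_1,\dots,\la_\ell$. Let $v$ be the product of the highest vectors and let $v^*$ be the
functional extracting its coefficient in the weight decomposition. Set
\begin{equation}\label{top}
\langle D\rangle_\mu=v^*\big(D(u)\,v\big),\qquad\text{where}\quad
\mu(u)=\sum_{a=1}^\ell\frac{\la_a}{u-z_a}-\chi.
\end{equation}
This depends only on $D$ and $\mu$, since each module may be replaced by its irreducible
quotient. If $D$ has weight zero, then $\langle D\rangle_\mu$ is its eigenvalue on $v$.
For example, \eqref{cur} gives
\begin{equation}\label{quad}
\langle C\rangle_\mu=\tfrac12\big(\mu(u),\mu(u)\big)-\big(\rho,\mu'(u)\big),
\end{equation}
where $\rho$ is the half-sum of the positive roots.

We now recall the Bethe vectors \cite{sv,ffr}. Let $w_1,\dots,w_m$ be distinct numbers, different
from the $z_a$. For a vector $y$ in a tensor product $M$ of $\ell$ modules over $\n_-$ and
for $X_1,\dots,X_m\in\n_-$ put
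\begin{equation}\label{bv}
\phi(X_1,\dots,X_m\mid y)=\sum_{(I^1,\dots,I^\ell)}\ \prod_{a=1}^\ell
\frac{(X_{j_1})_a\cdots(X_{j_p})_a}
{(w_{j_1}-w_{j_2})\cdots(w_{j_{p-1}}-w_{j_p})(w_{j_p}-z_a)}\ y.
\end{equation}
The sum is over all ways to distribute $1,\dots,m$ among $\ell$ ordered lists, and in the
$a$-th factor $I^a=(j_1,\dots,j_p)$; an empty list contributes $1$.
The next lemma is a form of the well-known recursion for these functions.

\begin{lem}\label{lem:rec}
Place the adjoint module $\n_-$ at the additional point $z_{\ell+1}=w_m$, and define
$\pi:M\ot\n_-\to M$ by $\pi(y\ot X)=X(w_m)\,y$. Then
\[
\phi(X_1,\dots,X_m\mid y)=\pi\,\phi(X_1,\dots,X_{m-1}\mid y\ot X_m).
\]
\end{lem}

\begin{proof}
As a function of $w_1$, the sum \eqref{bv} has simple poles and vanishes at infinity. The pole at
$z_a$ comes from the terms where $1$ is last in $I^a$. The pole at $w_j$ comes from the terms
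where $1$ stands just before or just after $j$, and these contribute with opposite signs.
Therefore
\[
\phi(X_1,\dots,X_m\mid y)=\sum_{a=1}^\ell\frac{\phi(X_2,\dots,X_m\mid (X_1)_a\,y)}{w_1-z_a}
+\sum_{j=2}^m\frac{\phi(X_2,\dots,[X_1,X_j],\dots,X_m\mid y)}{w_1-w_j},
\]
where $[X_1,X_j]$ replaces $X_j$. The lemma is clear for $m=1$. For $m>1$ expand both of its
sides in this way. The terms agree by induction on $m$, with the term $j=m$ on the left matching the
term $a=\ell+1$ on the right.
\end{proof}

From now on $M=M_{\la_1}\ot\dots\ot M_{\la_\ell}$ is a product of arbitrary Verma modules and
$1_\la$ is the product of their highest vectors. For labels $i_1,\dots,i_m$ of simple roots,
the {\em Bethe vector} is $\phi=\phi(f_{i_1},\dots,f_{i_m}\mid 1_\la)$, and the
{\em Bethe ansatz equations} are
\begin{equation}\label{bae}
\sum_{a=1}^\ell\frac{\la_a(\check\al_{i_j})}{w_j-z_a}
-\sum_{s\ne j}\frac{\al_{i_s}(\check\al_{i_j})}{w_j-w_s}=\chi(\check\al_{i_j}),
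\qquad j=1,\dots,m.
\end{equation}
The function
\begin{equation}\label{mu}
\mu(u)=\sum_{a=1}^\ell\frac{\la_a}{u-z_a}-\sum_{j=1}^m\frac{\al_{i_j}}{u-w_j}-\chi
\end{equation}
has the form \eqref{top} with $\ell+m$ points, so $\langle D\rangle_\mu$ is defined for it.

\begin{thm}\label{thm:eigen}
If \eqref{bae} holds, then $D(u)\,\phi=\langle D\rangle_\mu\,\phi$ for every Hamiltonian $D$,
with $\mu$ given by \eqref{mu}.
\end{thm}

\begin{proof}
We use induction on $m$, for all $\ell$ and all weights at once. For $m=0$ there is nothing to
prove. Let $m\geqslant1$ and write $w=w_m$ and $i=i_m$.

Place the Verma module $M_{-\al_i}$ at the additional point $w$ and consider the Bethe vector
\[
\psi=\phi(f_{i_1},\dots,f_{i_{m-1}}\mid 1_\la\ot1_{-\al_i})\in M\ot M_{-\al_i}.
\]
Its Bethe ansatz equations are the first $m-1$ equations \eqref{bae}, and its function \eqref{mu} is
the same $\mu$. By induction, $D(u)\psi=\langle D\rangle_\mu\psi$ for all Hamiltonians $D$.
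The quadratic Hamiltonian at the new point is
\[
H=\sum_bJ^b(w)\ot J_b,
\]
where $J^b(w)$ acts on $M$. Its eigenvalue on $\psi$ is the residue of \eqref{quad} at $w$.
Writing $\mu(u)=-\al_i/(u-w)+\nu(u)$, we find that this residue is $-(\al_i,\nu(w))$. It vanishes by
the last equation \eqref{bae}. Hence $H\psi=0$.

Next we extend $M_{-\al_i}$ by the trivial module. Take the two-dimensional
$(\h\oplus\n_+)$-module with basis vectors $v_0,v_1$ of weights $0,-\al_i$, where
$e_jv_0=0$ and $e_jv_1=\de_{ij}v_0$. Induce it to $\g$ and factor out the maximal proper submodule
of $\U(\g)v_0\cong M_0$. This gives a $\g$-module
\[
K=\CC v_0\oplus\U(\n_-)v_1,\qquad \g\,v_0=0,\qquad K/\CC v_0\cong M_{-\al_i}.
\]
Place $K$ at $w$ instead of $M_{-\al_i}$, and lift $\psi$ to
$\wt\psi=\phi(f_{i_1},\dots,f_{i_{m-1}}\mid 1_\la\ot v_1)\in M\ot K$. Both $H\wt\psi$ and
$\big(D(u)-\langle D\rangle_\mu\big)\wt\psi$ lie in $M\ot v_0$, and $H$ annihilates this subspace.
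Since $D(u)$ commutes with $H$, we get
\[
\big(D(u)-\langle D\rangle_\mu\big)H\wt\psi=H\big(D(u)-\langle D\rangle_\mu\big)\wt\psi=0.
\]
On $M\ot v_0$ the operator $D(u)$ acts as it does on $M$. So it suffices to show that
$H\wt\psi$ is a nonzero multiple of $\phi\ot v_0$.

Let $\eta:K\to\CC$ extract the coefficient of $v_0$, and set
$\theta(y)=\sum_b\eta(J_b\,y)J^b$ for $y\in K$. Then $\theta(v_1)=f_i/(e_i,f_i)$. Since $\eta$
vanishes on $\n_-K$, the invariance of $\sum_bJ_b\ot J^b$ gives
\[
\theta(Xy)=\sum_b\eta\big([J_b,X]\,y\big)J^b=[X,\theta(y)],\qquad X\in\n_-.
\]
Thus $\theta$ restricts to a map of $\n_-$-modules $\U(\n_-)v_1\to\n_-$. By Lemma~\ref{lem:rec},
\[
(1\ot\eta)H\wt\psi=\pi\,(1\ot\theta)\,\wt\psi
=\frac{\pi\,\phi(f_{i_1},\dots,f_{i_{m-1}}\mid 1_\la\ot f_i)}{(e_i,f_i)}
=\frac{\phi}{(e_i,f_i)}.\qedhere
\]
\end{proof}

\begin{remark}
Take $D=\Phi(S)$ with $S\in\z(\wh\g)$. The functional $v^*$ annihilates the image under $\Phi$ of the left ideal
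generated by $t^{-1}\n_-[t^{-1}]$. Hence $\langle\Phi(S)\rangle_\mu$ is obtained from the
Harish-Chandra image of $S$ by the substitution $X[-r-1]\mapsto\di_u^{\,r}\mu(u)(X)/r!$ for
$X\in\h$. This recovers the theorem of \cite{ffr,fft} in the form stated in
\cite[Theorem 2.1]{mm:eb}.
\end{remark}

\section{Eigenvalues in the classical types}\label{sec:ev}

Throughout this section we assume \eqref{bae} and write $\di=\di_u$. For a differential operator
in $\di$, the terms ``Hamiltonian'' and ``eigenvalue'' and the symbol $\langle\ \rangle_\mu$
refer to each of its coefficients. We adjoin to $\U(t^{-1}\g[t^{-1}])$ an element $\tau$ with
$[\tau,X[r]]=-rX[r-1]$ and extend $\Psi$ by $\tau\mapsto\di$. For noncommuting variables set
\[
h_k(x_1,\dots,x_p)=\sum_{i_1\leqslant\dots\leqslant i_k}x_{i_1}\cdots x_{i_k},\qquad
e_k(x_1,\dots,x_p)=\sum_{i_1>\dots>i_k}x_{i_1}\cdots x_{i_k}.
\]
The theorems below are stated with $\mu$ given by \eqref{mu}. By Theorem~\ref{thm:eigen}, each of
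them only requires us to find $\langle D\rangle_\mu$. We do this for an arbitrary function $\mu$
of the form \eqref{top}, using the vector $v$ and the functional $v^*$ introduced there.
In all types $\n_+$ and $\n_-$ consist of strictly upper and lower triangular matrices.

\subsection{Type $A$}

Let $\g=\gl_N$, with the standard basis $E_{ij}$, and put $\Ec_{ii}=\mu(u)(E_{ii})$. Consider the
matrix $L=\di+E(u)$ with the entries $L_{ij}=\de_{ij}\di+E_{ij}(u)$, and its row-determinant
\[
\rdet L=\sum_{\sigma}\sgn\sigma\cdot L_{1\sigma(1)}\cdots L_{N\sigma(N)}.
\]
By \cite{ct,cm}, the coefficients of the column-determinant $\cdet(\tau+E[-1])$ belong to
$\z(\wh\gl_N)$. The automorphism $E_{ij}\mapsto-E_{ji}$ preserves the center and takes this
polynomial to $\rdet(\tau-E[-1])$. Applying $\Psi$, we see that $\rdet L$ is a Hamiltonian.

\begin{thm}\label{thm:a}
The operator $\rdet\big(\di+E(u)\big)$ acts on the Bethe vector with the eigenvalue
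$(\di+\Ec_{NN})\cdots(\di+\Ec_{11})$.
\end{thm}

\begin{proof}
By \eqref{cur},
\begin{equation}\label{manin}
[L_{ij},L_{kl}]=\de_{ij}E^{[1]}_{kl}-\de_{kl}E^{[1]}_{ij}-\de_{kj}E^{[1]}_{il}+\de_{il}E^{[1]}_{kj},
\end{equation}
which is symmetric in $j,l$ and skew-symmetric in $i,k$. So if $\xi_1,\dots,\xi_N$ are Grassmann
variables, then the elements $y_i=\sum_jL_{ij}\xi_j$ anticommute. Hence
$y_N\cdots y_1=\rdet L\cdot\xi_N\cdots\xi_1$. Apply this product to $v$. When $y_i$ acts, the variables
$\xi_1,\dots,\xi_{i-1}$ are already present, and the entries $L_{ij}$ with $j>i$ annihilate $v$.
Thus $y_i$ acts as $(\di+\Ec_{ii})\,\xi_i$.
\end{proof}

\subsection{Type $B$}

Set $i'=N-i+1$. The Lie algebra $\oa_N$ is spanned by the elements $F_{ij}=E_{ij}-E_{j'i'}$. Put
$\Fc_{ii}=\mu(u)(F_{ii})$, so that $\Fc_{i'i'}=-\Fc_{ii}$, and let $L=\di+F(u)$. For a matrix $A$ we now
write $A_a$ for its copy in the $a$-th factor of $({\rm End}\,\CC^N)^{\ot k}$. The operators
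$P=\sum e_{ij}\ot e_{ji}$ and $Q=\sum e_{ij}\ot e_{i'j'}$, acting in the factors $a$ and $b$,
are denoted by $P_{ab}$ and $Q_{ab}$. The Brauer symmetrizer is
\begin{equation}\label{sym}
S^{(k)}=\frac1{k!}\prod_{1\leqslant a<b\leqslant k}
\Big(1+\frac{P_{ab}}{b-a}-\frac{Q_{ab}}{N/2+b-a-1}\Big),
\end{equation}
with the factors in lexicographic order. It is the projection onto the traceless symmetric tensors
along the images of all $1-P_{ab}$ and $Q_{ab}$. Define
\begin{equation}\label{dk}
D_k=\ga_k(N)\,\tr S^{(k)}L_1\cdots L_k,\qquad \ga_k(\omega)=\frac{\omega+k-2}{\omega+2k-2},
\end{equation}
where the trace is over all $k$ factors. Transposition with respect to the bilinear form, applied in
all factors, fixes $S^{(k)}$ and changes the sign of $F(u)$. Hence $D_k$ does not change if $L$ is
replaced by $\di-F(u)$. So $D_k$ is the image under $\Psi$ of
\begin{equation}\label{ss}
\ga_k(N)\,\tr S^{(k)}\big(\tau+F[-1]_1\big)\cdots\big(\tau+F[-1]_k\big).
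\end{equation}
By \cite{m:ff}, the coefficients of \eqref{ss} belong to $\z(\wh\oa_N)$. Therefore $D_k$ is a
Hamiltonian, for $N$ of either parity.

For the rest of this subsection $N=2n+1\geqslant3$. Let
\[
\Pc=\CC[x_1,\dots,x_N],\qquad q=\sum_ix_ix_{i'},\qquad \Rc=\Pc/(q),
\]
with subscripts indicating homogeneous components. Recall that
$\Pc_k=\bigoplus_jq^j\Hc_{k-2j}$, where the spaces $\Hc_k$ of harmonic polynomials are pairwise
non-isomorphic irreducible $\oa_N$-modules. Since $\Rc_k\cong\Hc_k$, a linear map
$\ka:\Pc_k\to\Rc_k$ has a trace over $\Hc_k$.

Another trace can be attached to $\ka$. Write $x_0$ for $x_{n+1}$, and let $\Pc^\circ$ be the algebra
of polynomials in the other $2n$ variables. Then $\Rc=\Pc^\circ\oplus x_0\Pc^\circ$. Accordingly
$\ka=\ka_0+x_0\ka_1$, where $\ka_0$ and $\ka_1$ take values in $\Pc^\circ$, and $\ka_0$ has a trace over
$\Pc^\circ_k$.

\begin{lem}\label{lem:trace}
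Suppose that
\begin{equation}\label{tang}
\sum_{j=1}^Nx_{j'}\,\ka(x_jp)=0\qquad\text{for all}\quad p\in\Pc_{k-1}.
\end{equation}
Then $\ga_k(N)\,\tr_{\Hc_k}\ka=\tr_{\Pc^\circ_k}\ka_0$.
\end{lem}

\begin{proof}
The maps satisfying \eqref{tang} form an $\oa_N$-submodule $\Kc$ of $\Hom(\Pc_k,\Rc_k)$. The
trivial module occurs once in $\Hom(\Pc_k,\Rc_k)$, so the invariant functionals on $\Kc$ are
proportional. The natural projection $\Pc_k\to\Rc_k$ lies in $\Kc$, and the lemma holds for it because
\[
\dim\Pc^\circ_k=\binom{N+k-2}{k}
=\ga_k(N)\big(\dim\Pc^\circ_k+\dim\Pc^\circ_{k-1}\big)=\ga_k(N)\dim\Rc_k.
\]
The trace over $\Hc_k$ is invariant. It remains to check that the functional
$\Lambda(\ka)=\tr_{\Pc^\circ_k}\ka_0$ is invariant on $\Kc$.

Choose linear coordinates $t_1,\dots,t_{2n}$ in $\Pc^\circ$ such that $q=x_0^2+q^\circ$ with
$q^\circ=\sum_jt_j^2$, and let $\di_i=\di/\di t_i$. The operators
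$\Gamma_i=x_0\di_i-t_i\,\di/\di x_0$ generate $\oa_N$. For $a,b\in\Pc^\circ$ the
$\Pc^\circ$-component of $\Gamma_i(a+x_0b)\in\Rc$ is $-(q^\circ\di_i+t_i)\,b$. Hence, with all traces
taken over $\Pc_k^\circ$,
\[
\Lambda(\Gamma_i\,\ka)=-\tr\big((q^\circ\di_i+t_i)\,\ka_1\big).
\]
On the other hand, $\Gamma_i$ acts on $\Pc^\circ$ as $x_0\di_i$, and the coefficient of $x_0$ in
\eqref{tang} gives $\ka_0(x_0p)=-\sum_jt_j\,\ka_1(t_jp)$. By the cyclic property of trace,
\[
\Lambda(\ka\,\Gamma_i)=-\sum_j\tr\big(t_j\,\ka_1\,t_j\di_i\big)=-\sum_j\tr\big(t_j\di_i\,t_j\,\ka_1\big).
\]
The two expressions coincide, since $\sum_jt_j\di_i\,t_j=q^\circ\di_i+t_i$.
\end{proof}

\begin{thm}\label{thm:b}
For $\g=\oa_{2n+1}$ and every $k\geqslant1$, the operator $D_k$ acts on the Bethe vector with the
eigenvalue
\[
h_k\big(\di+\Fc_{11},\dots,\di+\Fc_{nn},\di-\Fc_{nn},\dots,\di-\Fc_{11}\big).
\]
\end{thm}

\begin{proof}
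Set $y_j=\sum_ix_iL_{ij}$. The commutator $[L_{ij},L_{kl}]$ is now given by \eqref{manin}, with $F$ in
place of $E$ and with the extra terms $\de_{ki'}F^{[1]}_{j'l}-\de_{lj'}F^{[1]}_{ki'}$. As $F_{ki'}$ is
skew-symmetric in $i$ and $k$, we find
\[
[y_j,y_l]=q\,F^{[1]}_{j'l}\qquad\text{and}\qquad\sum_jx_{j'}\,y_j=q\,\di.
\]
Both vanish modulo $q$. So $\ka(x_{j_1}\cdots x_{j_k})=y_{j_1}\cdots y_{j_k}$ is a well-defined map from
$\Pc_k$ to $\Rc_k$ with operator coefficients, and it satisfies \eqref{tang}. It is the map induced by
$L_1\cdots L_k$ when basis tensors are sent to the corresponding monomials. Hence
$\tr S^{(k)}L_1\cdots L_k=\tr_{\Hc_k}\ka$. Lemma~\ref{lem:trace}, applied coefficientwise, shows that
\[
D_k=\sum_a\ \big[x_1^{a_1}\cdots x_N^{a_N}\big]\ \,y_1^{a_1}\cdots y_N^{a_N},
\]
summed over exponents with $a_1+\dots+a_N=k$ and $a_{n+1}=0$. The brackets denote the coefficient
in the monomial basis of $\Pc^\circ\oplus x_0\Pc^\circ$.

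Evaluate one summand between $v^*$ and $v$. The entries $L_{ij}$ with $i>j$ are annihilated by $v^*$,
so $v^*y_1^{a_1}=x_1^{a_1}(\di+\Fc_{11})^{a_1}v^*$. This exhausts the required power of $x_1$. Since
$\Rc$ is free over $\Pc^\circ$, the remaining factors may be taken modulo $x_1$. Then
$v^*y_2\equiv x_2(\di+\Fc_{22})v^*$, and we continue in this way up to $y_n$. Likewise, the entries with
$i<j$ annihilate $v$, so $y_N^{a_N}v=x_N^{a_N}(\di+\Fc_{NN})^{a_N}v$, and we continue from the right
down to $y_{n+2}$. There is no factor $y_{n+1}$. The summand therefore contributes
$(\di+\Fc_{11})^{a_1}\cdots(\di+\Fc_{NN})^{a_N}$, and these products add up to the stated formula.
\end{proof}

\subsection{Types $C$ and $D$}

For $\g=\oa_{2n}$ we keep the operators \eqref{dk}. There is also the Pfaffian of the skew-symmetric
matrix with the entries $\wt F_{ij}(u)=F_{ij'}(u)$,
\[
\Pf\wt F(u)=\frac1{2^nn!}\sum_\sigma\sgn\sigma\cdot
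\wt F_{\sigma(1)\sigma(2)}(u)\cdots\wt F_{\sigma(2n-1)\sigma(2n)}(u).
\]
It is a Hamiltonian, as it equals $(-1)^n\Psi(\Pf\wt F[-1])$ and $\Pf\wt F[-1]\in\z(\wh\oa_{2n})$ by
\cite{m:ff}.

The Lie algebra $\spa_N$ with $N=2n$ is spanned by
$F_{ij}=E_{ij}-\varepsilon_i\varepsilon_jE_{j'i'}$, where $\varepsilon_i=1$ for $i\leqslant n$ and
$\varepsilon_i=-1$ otherwise. Define $L$ and $\Fc_{ii}$ as before, and take
$Q=\sum\varepsilon_i\varepsilon_j\,e_{ij}\ot e_{i'j'}$. For $k\leqslant n$ the symmetrizer $S^{(k)}$ is
obtained from \eqref{sym} by replacing $P,Q,N$ with $-P,-Q,-N$, and
\[
D_k=\ga_k(-2n)\,\tr S^{(k)}L_1\cdots L_k.
\]
For $n<k\leqslant2n+1$ this expression is understood by continuation in $n$, which has the following
explicit form \cite[Sec.~2.2]{m:ss}. Expand $L_1\cdots L_k$ in the products
$F^{[r_1]}_{a_1}\cdots F^{[r_p]}_{a_p}\di^s$ with $a_1<\dots<a_p$, and use
\begin{equation}\label{cont}
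\ga_k(-2n)\,\tr S^{(k)}F^{[r_1]}_{a_1}\cdots F^{[r_p]}_{a_p}
=\binom kp^{-1}\binom{2n+1-p}{k-p}\,\tr A^{(p)}F^{[r_1]}_1\cdots F^{[r_p]}_p,
\end{equation}
where $A^{(p)}$ is the anti-symmetrizer on $(\CC^{2n})^{\ot p}$. This is an identity for $k\leqslant n$,
and it defines the left hand side for larger $k$. For all $k\leqslant2n+1$ the coefficients of the
corresponding analogue of \eqref{ss} belong to $\z(\wh\spa_{2n})$; see \cite{m:ff}, \cite[Ch.~8]{m:so}
and \cite[Sec.~2.2]{m:ss}. As in the orthogonal case, $D_k$ is unchanged when $F(u)$ is replaced by
$-F(u)$, and it is a Hamiltonian.

To compare different Lie algebras, let $\ep=1$ for $\oa_N$ and $\ep=-1$ for $\spa_N$, and put
$\bar P=\ep P$, $\bar Q=\ep Q$ and $\bar F=\ep F(u)$. In both cases the relations \eqref{cur} read
\begin{equation}\label{mat}
\big[\bar F^{[r]}_a,\bar F^{[s]}_b\big]=-\big[\bar P_{ab}-\bar Q_{ab},\,\bar F^{[r+s+1]}_b\big],
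\qquad a\ne b.
\end{equation}
Now fix $n$ and let $N=d_0+2(d_1+\dots+d_n)$ vary, where $d_0\geqslant0$ and $d_1,\dots,d_n\geqslant1$.
Cut the sequence $1,\dots,N$ into blocks of sizes $d_1,\dots,d_n,d_0,d_n,\dots,d_1$, and let
$\Pi_1,\dots,\Pi_{2n+1}$ be the diagonal projections onto them. Fix rational functions
$g_1,\dots,g_n$ with at most simple poles, bounded at infinity. Choose $\mu$ so that the diagonal entries
$\ep\,\Fc_{jj}$ take the values $g_1,\dots,g_n,0,-g_n,\dots,-g_1$ on the successive blocks.

\begin{lem}\label{lem:blocks}
Let $W$ be a product of operators $\bar P_{ab}$ and $\bar Q_{ab}$ on $(\CC^N)^{\ot k}$, and let
$a_1,\dots,a_p$ be distinct. Then
\[
\big\langle\,\ep^k\,\tr W\bar F^{[r_1]}_{a_1}\cdots\bar F^{[r_p]}_{a_p}\big\rangle_\mu
\]
is a polynomial in $\ep d_0,\dots,\ep d_n$ whose coefficients do not depend on $\ep$.
\end{lem}

\begin{proof}
Use irreducible modules in \eqref{top}. Their highest weights are constant on the blocks and vanish on
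the middle one, so the block-diagonal subalgebra acts on $v$ by scalars. Consequently
$\Pi_c\bar F^{[r]}\Pi_e$ annihilates $v$ for $c<e$ and is annihilated by $v^*$ for $c>e$. For $c=e$ it
acts on $v$ as $\Pi_c$ times $0$ or $\pm\di^rg_i/r!$.

We claim that the matrix $\langle\bar F^{[r_1]}_{a_1}\cdots\bar F^{[r_p]}_{a_p}\rangle_\mu$ is a linear
combination of words in the $\bar P_{ab}$, $\bar Q_{ab}$ and $(\Pi_c)_a$, with coefficients independent of
$\ep$ and of the block sizes. Indeed, split the last factor into its blocks. Those with $c\leqslant e$ are
evaluated on $v$. Those with $c>e$ are moved to the left by \eqref{mat} until they reach $v^*$. Each
commutator leaves $p-1$ factors $\bar F$ with distinct subscripts. The constant matrices it creates act
only in the two tensor positions involved, so they can be pulled out to the left or to the right.
The claim follows by induction on $p$.

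Finally, $\ep^k\tr$ of a word is found by the diagram rules of the Brauer algebra with parameter $\ep N$.
A projection $\Pi_c$ slides along a strand and turns into $\Pi_{2n+2-c}$ when passing a cup or a cap.
Each closed loop contributes $\ep$ times the rank of the product of its projections, that is, $0$,
$\ep d_i$ or $\ep N$. The rules are the same for both signs: for $\ep=-1$ regard $\CC^N$ as a purely
odd superspace, so that $-P$, $-Q$ and $-\tr$ become the flip, the contraction and the supertrace.
\end{proof}

\begin{thm}\label{thm:cd}
{\rm(i)} For $\g=\oa_{2n}$ and every $k\geqslant1$, the operator $D_k$ acts on the Bethe vector with the
eigenvalue
\begin{multline*}
\tfrac12\,h_k\big(\di+\Fc_{11},\dots,\di+\Fc_{n-1\,n-1},\di-\Fc_{nn},\dots,\di-\Fc_{11}\big)\\
+\tfrac12\,h_k\big(\di+\Fc_{11},\dots,\di+\Fc_{nn},\di-\Fc_{n-1\,n-1},\dots,\di-\Fc_{11}\big).
\end{multline*}
{\rm(ii)} For $\g=\spa_{2n}$ and $1\leqslant k\leqslant2n+1$, the eigenvalue of $D_k$ is
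\[
e_k\big(\di+\Fc_{11},\dots,\di+\Fc_{nn},\di,\di-\Fc_{nn},\dots,\di-\Fc_{11}\big).
\]
{\rm(iii)} For $\g=\oa_{2n}$, the eigenvalue of $\Pf\wt F(u)$ is the function
$(\Fc_{11}-\di)\cdots(\Fc_{nn}-\di)\,1$.
\end{thm}

\begin{proof}
Suppose first that $k\leqslant N/2$ in the symplectic case. For both signs we have
\[
\ep^kD_k=\ga_k(\ep N)\,\ep^k\,\tr S^{(k)}(\di+\bar F_1)\cdots(\di+\bar F_k),
\]
and $S^{(k)}$ is given by one formula in terms of $\bar P$, $\bar Q$ and $\ep N$. By
Lemma~\ref{lem:blocks}, $\langle\ep^kD_k\rangle_\mu$ is the value at $(\ep d_0,\dots,\ep d_n)$ of a
rational function independent of $\ep$, whose only denominators are those of $\ga_k$ and $S^{(k)}$.
Put $G^\pm_i=1-\ze(\di\pm g_i)$, where $\ze$ is a formal variable. For $\ep=1$ and odd $d_0$, the
calculation in type $B$ shows that $\langle\ep^kD_k\rangle_\mu$ is the coefficient of $\ze^k$ in
\begin{equation}\label{series}
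(G^+_1)^{-\ep d_1}\cdots(G^+_n)^{-\ep d_n}\,(1-\ze\di)^{1-\ep d_0}\,
(G^-_n)^{-\ep d_n}\cdots(G^-_1)^{-\ep d_1}.
\end{equation}
This coefficient is a polynomial in $\ep d_0,\dots,\ep d_n$. The points with $\ep=1$ and odd $d_0$ are
Zariski dense, so the equality holds in all cases.

Take $d_1=\dots=d_n=1$ and $d_0=0$. For $\ep=1$ we have $g_i=\Fc_{ii}$. Since
$1-\ze\di=\frac12(G^+_n+G^-_n)$, the three middle factors in \eqref{series} multiply to
$\frac12(G_n^-)^{-1}+\frac12(G_n^+)^{-1}$, which gives (i). For $\ep=-1$ we have $g_i=-\Fc_{ii}$, and
\eqref{series} becomes
\[
\big(1-\ze(\di-\Fc_{11})\big)\cdots\big(1-\ze(\di-\Fc_{nn})\big)\,(1-\ze\di)\,
\big(1-\ze(\di+\Fc_{nn})\big)\cdots\big(1-\ze(\di+\Fc_{11})\big).
\]
This gives (ii) for $k\leqslant n$. It also verifies \eqref{cont} in this range. Indeed, for constant
$\mu$ it says that
\[
\ga_k(-2n)\,\tr S^{(k)}(\di+X_1)\cdots(\di+X_k)
=\sum_p\binom{2n+1-p}{k-p}\,\di^{\,k-p}\,\tr A^{(p)}X_1\cdots X_p
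\]
for diagonal matrices $X\in\spa_{2n}$. By invariance this holds for all $X\in\spa_{2n}$, and
\eqref{cont} is its polarization.

For $k>n$ keep $\ep=-1$ and $d_1=\dots=d_n=1$, and let $d_0$ run over the even integers. By
\eqref{cont}, applied to $\spa_{2n+d_0}$, and Lemma~\ref{lem:blocks}, $\langle\ep^kD_k\rangle_\mu$ is a
polynomial in $d_0$. It agrees with the coefficient of $\ze^k$ in \eqref{series} for large $d_0$, and
therefore for $d_0=0$. This completes the proof of (ii).

To prove (iii), take Grassmann variables $\xi_1,\dots,\xi_N$ with $N=2n$ and set
$\Omega=\frac12\sum_{i,j}\xi_i\xi_jF_{ij'}(u)$, so that $\Omega^n=n!\,\Pf\wt F(u)\,\xi_1\cdots\xi_N$. For $n=1$ the
Pfaffian is $F_{11}(u)$. For $n>1$ write $\Omega=\Omega_0+a+b+c$, where $\Omega_0$ is the same element for the
subalgebra $\oa_{N-2}$ with the indices $2,\dots,N-1$, and
\[
a=\sum_{1<j<N}\xi_1\xi_jF_{1j'}(u),\qquad b=\sum_{1<j<N}\xi_j\xi_NF_{j1}(u),\qquad
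c=\xi_1\xi_NF_{11}(u).
\]
Using \eqref{cur} and $\sum_{1<j<N}\xi_j\xi_{j'}=0$, we find that $\Omega_0$ commutes with $a$, $b$, $c$ and
with its derivative $\Omega_0'$, while $[a,b]=-2\,\xi_1\xi_N\Omega_0'$. Counting Grassmann variables gives
\[
\Omega^n=n\,\Omega_0^{n-1}c+\binom n2\,\Omega_0^{n-2}(ab+ba).
\]
Since $av=0$, we have $(ab+ba)v=[a,b]v$, and so
\[
\Omega^nv=n\,\xi_1\xi_N\big(\Fc_{11}\,\Omega_0^{n-1}-(\Omega_0^{n-1})'\big)v.
\]
Thus the eigenvalue of the Pfaffian on $v$ is obtained by applying $\Fc_{11}-\di$ to the eigenvalue for
$\oa_{N-2}$, and (iii) follows by induction on $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cfr}
A. Chervov, G. Falqui and V. Rubtsov,
{\it Algebraic properties of Manin matrices 1},
Adv. Appl. Math. {\bf 43} (2009), 239--315.

\bibitem{cm}
A. V. Chervov and A. I. Molev,
{\it On higher order Sugawara operators},
Int. Math. Res. Not. (2009), 1612--1635.

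\bibitem{ct}
A. Chervov and D. Talalaev,
{\it Quantum spectral curves, quantum integrable systems and the geometric Langlands correspondence},
arXiv:hep-th/0604128.

\bibitem{cv}
P. Cvitanovi\'c,
{\it Group theory: birdtracks, Lie's, and exceptional groups},
Princeton University Press, 2008.

\bibitem{ffr}
B. Feigin, E. Frenkel and N. Reshetikhin,
{\it Gaudin model, Bethe ansatz and critical level},
Comm. Math. Phys. {\bf 166} (1994), 27--62.

\bibitem{fft}
B. Feigin, E. Frenkel and V. Toledano Laredo,
{\it Gaudin models with irregular singularities},
Adv. Math. {\bf 223} (2010), 873--948.

\bibitem{f}
E. Frenkel,
{\it Langlands correspondence for loop groups},
Cambridge University Press, 2007.

\bibitem{iu}
M. Itoh and T. Umeda,
{\it On central elements in the universal enveloping algebras of the orthogonal Lie algebras},
Compositio Math. {\bf 127} (2001), 333--359.

\bibitem{mv}
R. L. Mkrtchyan and A. P. Veselov,
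{\it On duality and negative dimensions in the theory of Lie groups and symmetric spaces},
J. Math. Phys. {\bf 52} (2011), 083514.

\bibitem{m:ff}
A. I. Molev,
{\it Feigin--Frenkel center in types $B$, $C$ and $D$},
Invent. Math. {\bf 191} (2013), 1--34.

\bibitem{m:so}
A. Molev,
{\it Sugawara operators for classical Lie algebras},
Mathematical Surveys and Monographs 229, AMS, 2018.

\bibitem{m:ss}
A. I. Molev,
{\it On Segal--Sugawara vectors and Casimir elements for classical Lie algebras},
Lett. Math. Phys. {\bf 111} (2021); arXiv:2008.05256.

\bibitem{mm:yc}
A. I. Molev and E. E. Mukhin,
{\it Yangian characters and classical $\mathcal W$-algebras},
arXiv:1212.4032.

\bibitem{mm:eb}
A. I. Molev and E. E. Mukhin,
{\it Eigenvalues of Bethe vectors in the Gaudin model},
arXiv:1506.01884.

\bibitem{mnr}
A. Molev, M. Nurcombe and E. Ragoucy,
{\it Harish-Chandra images of orthosymplectic Sugawara operators and Casimir elements},
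arXiv:2607.06926.

\bibitem{mtv}
E. Mukhin, V. Tarasov and A. Varchenko,
{\it Bethe eigenvectors of higher transfer matrices},
J. Stat. Mech. (2006), P08002.

\bibitem{r}
N. Rozhkovskaya,
{\it A new formula for Pfaffian-type Segal--Sugawara vector},
arXiv:1309.1958.

\bibitem{sv}
V. Schechtman and A. Varchenko,
{\it Arrangements of hyperplanes and Lie algebra homology},
Invent. Math. {\bf 106} (1991), 139--194.

\end{thebibliography}

\end{document}
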